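\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Hauptvermutung for metric knots]{Surface germs in $\R^4$: the Lipschitz Hauptvermutung for metric knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two semialgebraic surface germs in $\R^4$ related by an arbitrary bi-Lipschitz homeomorphism of the ambient space are also related by a semialgebraic one, which preserves the distance to the origin. The singularities need not be isolated, and the germs need not be normally embedded. The same holds in every polynomially bounded o-minimal structure, and for the outer bi-Lipschitz equivalence of surface germs in any $\R^n$. For germs of high dimension the corresponding statement is known to be false.
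\end{abstract}
\maketitle

\section{Introduction}

Two semialgebraic surface germs in $\R^4$ are \emph{ambient bi-Lipschitz equivalent} if one is taken to the other by a germ of an orientation preserving bi-Lipschitz homeomorphism of $(\R^4,0)$. One may or may not require this homeomorphism to be semialgebraic. Do the two choices give the same classification? We show that they do.

This classification, the theory of metric knots, is much finer than Knot Theory. Birbrair and Gabrielov \cite{BG} found infinitely many ambient classes with the same topology and the same outer Lipschitz geometry. Birbrair, Brandenbursky and Gabrielov \cite{BBG} encoded every knot in a germ with an unknotted link at the origin. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} showed that even normally embedded germs can hide ``microknots.'' See \cite{BGs} for a survey.

The papers \cite{BBG} and \cite{BDMS} work with semialgebraic or definable maps. For these, a theorem of Valette \cite{V} allows one to assume that the distance to the origin is preserved, which makes the problem three-dimensional. An arbitrary bi-Lipschitz map may spiral infinitely many times, and may mix the radial direction with the others at all scales. It is known to preserve the Lipschitz type of the tangent cone (Sampaio \cite{S}) and the equisingularity type of a complex plane curve (Neumann and Pichon \cite{NP}). In general, however, bi-Lipschitz equivalent semialgebraic germs need not be definably bi-Lipschitz equivalent, as shown by Koike, Loi, Paunescu and Shiota \cite{KLPS}.

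Our main result (Theorem \ref{main} below) says that the following conditions on surface germs $X$ and $Y$ in $\R^4$ are equivalent:\newline
1. $X$ and $Y$ are ambient bi-Lipschitz equivalent;\newline
2. Their sections by the spheres of some radii $t_k\to0$ are ambient bi-Lipschitz equivalent, with a constant independent of $k$;\newline
3. $X$ and $Y$ are related by a semialgebraic ambient bi-Lipschitz equivalence preserving the distance to the origin.

Thus every invariant of semialgebraic ambient equivalence is an invariant of ambient equivalence, and Valette's theorem holds for metric knots with no tameness assumption on the map. The proof also gives a criterion for equivalence in terms of finitely many tangles, braids and orders of distances (Remark \ref{criterion}).

The second result (Theorem \ref{outer} below) is the analogous statement for the outer equivalence of surface germs in $\R^n$. By the extension theorem of Birbrair, Fernandes and Jelonek \cite{BFJ}, it also settles the ambient question for semialgebraic surface germs in $\R^n$ with $n\ge5$.

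We use the following theorems on three-manifolds and on Lipschitz selections.

\begin{theorem}[{\cite{W}, \cite[Theorem 13.6]{He}}]\label{wald}
Let $M$ and $M'$ be compact connected orientable irreducible $3$-manifolds with nonempty boundary. A map $M\to M'$ which induces an isomorphism of fundamental groups and restricts to a homeomorphism $\partial M\to\partial M'$ is homotopic, relative to $\partial M$, to a homeomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 10.2]{He}}]\label{product}
Let $M\subset\R^3$ be a compact $3$-manifold with connected boundary, and let $\Sigma\subset\partial M$ be a compact connected surface other than a disk or a sphere. If $\pi_1\Sigma\to\pi_1M$ is an isomorphism, then $(M,\Sigma)$ is homeomorphic to $(\Sigma\times[0,1],\Sigma\times0)$.
\end{theorem}

\begin{theorem}[{\cite{FS}}]\label{selection}
Assign to each point of a metric space a compact convex subset of $\R^n$ of dimension at most one. If this assignment has an $L$-Lipschitz selection on every subset with at most four points, then it has a Lipschitz selection.
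\end{theorem}

We regard the section of a germ by a sphere of infinitesimal radius as a curve over an ultrapower of $\R$. An arbitrary ambient equivalence then identifies the products of two such curves with a line, and the task is to cancel the line. Section \ref{braids} treats braids whose strands may be infinitely close. In Section \ref{skeletons} we attach to a curve a finite tree of scales, and use Theorem \ref{product} to remove the scales that a bi-Lipschitz map cannot detect. In Section \ref{cancellation} we match the remaining pieces by Theorem \ref{wald} and assemble a new map from them. Section \ref{germs} returns to germs. The use of non-archimedean fields follows Valette \cite{V2}, our tree is akin to the t-stratifications of Halupczok \cite{Ha}, and rescaling of non-definable maps is used in \cite{NP,S}.

Throughout, \emph{definable} refers to a fixed polynomially bounded o-minimal structure over $\R$, for example the semialgebraic one. Maps are not assumed to be definable unless this is stated.

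\section{Definitions and Notations}

\begin{definition}
A \emph{surface germ} is the germ at the origin of a closed definable set $X\subset\R^n$ of dimension at most two. We set $X_t=\{x\in S^{n-1}: tx\in X\}$.
\end{definition}

Let $F$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\N$. A set or a map over $F$ is \emph{internal} if it is given by a sequence of sets or maps over $\R$. It is \emph{definable} if the terms of the sequence belong to one definable family, and \emph{real} if the sequence is constant. Continuity, paths, homotopies and degrees are understood in the internal sense, so theorems of topology apply over $F$ by \L o\'s's theorem. In contrast, ``finitely many'' has its ordinary meaning, and \emph{a Lipschitz constant is always a real number}.

For $a,b\ge0$ we write $a\lesssim b$ if $a\le kb$ for some $k\in\N$, and $a\ll b$ if $ka<b$ for all $k\in\N$. We write $a\approx b$, and say that $a$ and $b$ have the same \emph{order}, if $a\lesssim b\lesssim a$. Let $\OO=\{a\in F:|a|\lesssim1\}$, and let $\st:\OO\to\R$ be the standard part. The \emph{monad} of a point is the set of points infinitely close to it. The standard part of a definable set is a closed real definable set of no greater dimension \cite{D}.

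We often use \emph{saturation}: an internal set covered by countably many internal sets is covered by finitely many of them. In particular, an internal function with values in $\OO$ is bounded by a real number. Also, an internal property of all positive infinitesimals holds on $(0,\delta]$ for some real $\delta>0$.

\begin{lemma}\label{prep}
Let $f$ be a definable function on an interval of $F$. There is a finite set $S\subset F$ such that, on each interval of its complement, $f$ is $C^1$, has constant sign, and satisfies $|f(z)|\approx a|z-\theta|^q$ with $a\ge0$, $\theta\in S$ and $q\in\R$. If $f$ takes values in $\OO$, we may also assume that $|f'(z)|\lesssim1/\dist(z,S)$.
\end{lemma}

\begin{proof}
The first statement is the preparation theorem of \cite{DS}, transferred to $F$. For the second, apply it to $f'$, add the endpoints to $S$, and integrate $f'$ from $z$ over a distance $\dist(z,S)/2$.
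\end{proof}

\begin{definition}\label{stable}
A \emph{curve} is a closed definable set $\Gamma\subset S^3=S^3(F)$ of dimension at most one. Curves $\Gamma$ and $\Gamma'$ are \emph{equivalent} if a definable orientation preserving bi-Lipschitz homeomorphism of $S^3$ takes $\Gamma$ to $\Gamma'$. A \emph{stable equivalence} is a bijection $H$ of $S^3\times\OO$ such that:\newline
1. $H$ and $H^{-1}$ are internal and Lipschitz on $S^3\times[-k,k]$ for each $k\in\N$;\newline
2. $H(\Gamma\times\OO)=\Gamma'\times\OO$;\newline
3. The map $h(x)=\pr H(x,0)$ has degree one, where $\pr$ is the projection to $S^3$.
\end{definition}

Near a curve we use Euclidean coordinates, given by the stereographic projection from a real point outside its standard part.

\begin{remark}\label{taming}
We use the standard smoothing theory in dimensions at most three \cite{Mo,Mu}. Over $\R$, a diffeomorphism of compact definable $C^1$ manifolds can be $C^1$-approximated by definable ones, keeping definable boundary values. A homeomorphism of compact definable $3$-manifolds with corners, which is a definable diffeomorphism on each boundary face, can be replaced by a definable bi-Lipschitz one with the same boundary values. Indeed, Whitehead's construction gives definable $C^1$ triangulations which correspond on the boundaries, and Moise's theorem gives a PL extension.
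\end{remark}

\section{Braids}\label{braids}

Let $D\subset F^2$ be the closed unit disk. A \emph{configuration} is a tuple $c=(c_1,\dots,c_n)$ of distinct points of the open disk of radius $\vartheta$. Here $\vartheta<1$ is a real number, which we increase when necessary. We write $c\approx c'$ if $|c_i-c_j|\approx|c'_i-c'_j|$ for all $i,j$. A pair $(c,c')$ is a \emph{step} if
$$|(c_i-c_j)-(c'_i-c'_j)|<\tfrac14\min\big(|c_i-c_j|,|c'_i-c'_j|\big)\quad\text{for all } i\ne j.$$
A \emph{chain} is a finite sequence of consecutive steps, regarded as a piecewise linear path.

\begin{definition}
Let $I=[a,b]$ with $0<2a\le b$, or let $a=0$ and $I=(0,b]$. The \emph{tube} $T$ over $I$ is the closure of $\{(\lambda x,\lambda):x\in D,\ \lambda\in I\}$, and $\lambda$ is the \emph{level}. A \emph{braid} is a definable family of configurations $c(\lambda)$, $\lambda\in I$, such that the \emph{strands} $\lambda\mapsto(\lambda c_i(\lambda),\lambda)$ are Lipschitz, and $c(\lambda)\approx c(\mu)$ whenever $\lambda\approx\mu$. Two braids are \emph{equivalent} if they are related by a level preserving definable bi-Lipschitz homeomorphism of $T$ which is the identity on $\partial T$.
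\end{definition}

A round cylinder whose height and radius have the same order is treated, after rescaling, as the tube over $[1,2]$.

\begin{lemma}\label{steps}
$1)$ If braids $c$ and $c'$ agree at the ends of $I$ and form a step at every level, they are equivalent.\newline
$2)$ Let $[a',b']\subset I$ with $a'\approx b'$. Let $\varphi$ be a definable Lipschitz map of $[a',b']$ to itself fixing the endpoints, extended to $I$ by the identity. Then $c$ and $c\circ\varphi$ are equivalent.
\end{lemma}

\begin{proof}
1) Put $c^s=(1-s)c+sc'$. The distance between the point of the $i$-th strand of $c^s$ at level $\lambda$ and the point of its $j$-th strand at level $\mu$ has order
$$|\lambda-\mu|+\lambda|c_i(\lambda)-c_j(\lambda)|.$$
Hence the velocity $V=\lambda(c'_i-c_i)$ is Lipschitz on the union of the strands of $c^s$. Since $|V|\lesssim\min(\lambda-a,b-\lambda)$, it remains Lipschitz when extended by zero outside the interior of $T$. The constant $L$ can be taken independent of $s$. For $|s'-s|\le1/(4L)$, McShane's formula extends $(s'-s)V$ to a definable $\frac12$-Lipschitz map $g:F^3\to F^2\times0$. Then $\id+g$ is an equivalence between $c^s$ and $c^{s'}$. Finitely many such maps take $c$ to $c'$.

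2) The coordinates of $(c_i-c_j)/|c_i(a')-c_j(a')|$ on $[a',b']$ are piecewise monotone with values in $\OO$. So there are $a'=\theta_0<\dots<\theta_N=b'$ such that any two values of $c$ on $[\theta_{k-1},\theta_k]$ form a step. If $\varphi_1\le\varphi_2$ are two maps as in the statement, put $\psi_k=\max(\varphi_1,\min(\theta_k,\varphi_2))$. At each level, $\psi_{k-1}$ and $\psi_k$ are equal or both lie in $[\theta_{k-1},\theta_k]$. By 1), $c\circ\varphi_1=c\circ\psi_0$ is equivalent to $c\circ\psi_N=c\circ\varphi_2$. Now compare both $\id$ and $\varphi$ with $\max(\id,\varphi)$.
\end{proof}

\begin{definition}
A \emph{cluster} of a configuration $c$ is a nonempty proper subset $J\subset\{1,\dots,n\}$ such that the diameter $d_J$ of $\{c_j:j\in J\}$ and its distance $e_J$ to the other points satisfy $d_J\ll e_J$. Its \emph{cluster circle} is a circle about one of its points, with a radius $\varrho$ satisfying $d_J\ll\varrho\ll e_J$. For $n\ge2$ every singleton is a cluster.

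A \emph{class} from $c$ to $c'$ is a homotopy class of paths of configurations or, equivalently, an isotopy class of homeomorphisms $(D,c)\to(D,c')$ fixed on $\partial D$. It is \emph{tame} if it contains a definable path. If $c\approx c'$, a class is \emph{admissible} if it takes each cluster circle of $c$ to the corresponding cluster circle of $c'$, up to isotopy.
\end{definition}

The tame classes from $c$ to itself form the ordinary pure braid group, while all classes form its ultrapower. The class of a chain, or of a bi-Lipschitz homeomorphism, is admissible.

\begin{lemma}\label{clusters}
Let $c\approx c'$.\newline
$1)$ Every tame admissible class from $c$ to $c'$ is represented by a chain, and by a definable bi-Lipschitz homeomorphism.\newline
$2)$ Two chains of the same length in the same class are joined, after a sufficiently fine finite subdivision of their steps, by a definable path of chains from $c$ to $c'$.
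\end{lemma}

\begin{proof}
Using real homotheties, we may allow configurations anywhere in $\OO^2$. Let $J$ be a cluster or the whole index set, with $|J|\ge2$. It splits into maximal smaller clusters $J_1,\dots,J_k$, with $\min J\in J_1$. Put
$$x_J=\big((c_{\min J_l}-c_{\min J})/d_J\big)_{l=1}^k.$$
Let $N_J$ be the real manifold of $k$-tuples of distinct points of $\R^2$ with first point $0$, and let $N=\R^2\times\prod_JN_J$. Keep the numbers $d_J$ fixed. Then $(c_1,(x_J))$ are linear coordinates, which identify the configurations $\approx c$ with the points of $N(F)$ whose standard part lies in $N$. On a compact part of $N$, a sufficiently small real displacement is a step.

The manifold $N$ is connected, and $\pi_1N$ is a product of pure braid groups. Over a compact part of $N$ we can deform the $d_J$, without collisions, to real numbers which decrease rapidly as $J$ shrinks. Hence the map from $\pi_1N$ to the pure braid group on $n$ strands is the cabling homomorphism. It is injective, and its image is the stabilizer of the cluster circles (see \cite[Section 3.6]{FM}).

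Connectedness and the description of the image give the chain in 1). The proof of Lemma \ref{steps}.1, applied in a single disk, turns it into a homeomorphism. In 2), injectivity shows that the standard parts of the chains are homotopic in $N$. Take a real piecewise linear homotopy and subdivide it finely. Join the intermediate configurations of the subdivided chains linearly to their standard parts.
\end{proof}

Let $c$ and $c'$ be braids with $c(\lambda)\approx c'(\lambda)$ for all $\lambda$. A class at one level can be transported along the two braids, giving classes $\sigma_\lambda$ from $c(\lambda)$ to $c'(\lambda)$ at all levels. We call $(\sigma_\lambda)$ a \emph{matching} if every $\sigma_\lambda$ is admissible.

\begin{proposition}\label{extension}
Let $(\sigma_\lambda)$ be a matching between $c$ and $c'$. Let $G$ be a definable bi-Lipschitz homeomorphism of $\partial T$ which is the identity on the lateral boundary and represents the matching on the end disks. Then $G$ extends to a definable bi-Lipschitz homeomorphism of $T$ taking $c$ to $c'$.
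\end{proposition}

\begin{proof}
Extend $G$ to $T$ by Alexander isotopies over $[3b/4,b]$ and, if $a>0$, over $[a,5a/4]$. This extension is level preserving, definable and bi-Lipschitz. Replacing $c$ by its image, we may assume that $G=\id$. All $\sigma_\lambda$ are tame, and we have to show that $c$ and $c'$ are equivalent.

Consider the definable set of pairs formed by a level $\lambda$ and a chain of $N$ steps from $c(\lambda)$ to $c'(\lambda)$. The pairs whose chain lies in $\sigma_\lambda$ form a union $Z_N$ of its definably connected components. So $Z_N$ is definable. By Lemma \ref{clusters}.1 and saturation, $Z_N\to I$ is onto for some $N\in\N$.

A definable section of this map is continuous outside finitely many levels. Near those levels continuous sections also exist, because being a step is an open condition. So $I$ is cut into finitely many intervals, each with a continuous definable section up to its endpoints in $I$. By Lemma \ref{clusters}.2, after increasing $N$ we can join consecutive sections inside the fibers. In the same way we join them to the constant chains at the ends of $I$. We obtain a definable path $\zeta$ in $Z_N$ whose projection to $I$ is nondecreasing.

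By Lemma \ref{prep}, there is a finite set $S\subset I$ outside which $\zeta$ is a section whose configurations move with speed $\lesssim1/\dist(\lambda,S\cup\{0\})$. Outside the intervals $[s/2,2s]\cap I$, $s\in S$, this speed is $\lesssim1/\lambda$. Each component $[a',b']$ of the union of these intervals satisfies $a'\approx b'\approx b'-a'$. Reparametrize the part of $\zeta$ over it by $[a',b']$, proportionally to the sum of the variations of $\lambda/b'$ and of all coordinates of the configurations. This sum lies in $\OO$, by piecewise monotonicity.

The path now has the form $\lambda\mapsto(\varphi(\lambda),c^0(\lambda),\dots,c^N(\lambda))$, where $\varphi$ is Lipschitz and each $c^k$ is a braid. These braids have the same ends, consecutive ones form steps, $c^0=c\circ\varphi$ and $c^N=c'\circ\varphi$. Lemma \ref{steps} completes the proof.
\end{proof}

\section{Skeletons}\label{skeletons}

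A \emph{ball} is a set $B=p+r\OO^3$ with $0\le r\ll1$. Its radius $r$ is defined up to order, and any of its points is a center. We also count $S^3$ as a ball of radius $1$. Two balls are nested or disjoint. For $r>0$, the \emph{residue} of a curve $\Gamma$ in $B$ is the standard part of $\OO^3\cap(\Gamma-p)/r$. Its residue in $S^3$ is $\st\Gamma$. Rescaling an internal bi-Lipschitz map in the same way and taking standard parts, we get a real bi-Lipschitz map, also called its residue.

\begin{definition}
A ball $B\ne S^3$ of positive radius is \emph{straight} if, in suitable real orthonormal coordinates $(y,z)\in F^2\times F$, the set $\Gamma\cap B$ is a finite disjoint union of graphs $y=c_i(z)$ over the whole projection of $B$, such that $|c_i(z)-c_i(z')|\ll|z-z'|$ for $z\ne z'$, and each $|c_i-c_j|$ has constant order.
\end{definition}

\begin{definition}
Consider a finite set of balls $B_v$ with radii $r_v$, called \emph{nodes}. Suppose that it contains the \emph{root} $S^3$, and that the smallest ball containing two nodes is a node. Suppose also that every other node has a center $p_v\in\Gamma$. The nodes form a tree under inclusion. If $u$ is the parent of $v$, put
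$$A_v=\{x: r_v\ll|x-p_v|\ll r_u\}.$$
This tree is a \emph{skeleton} of $\Gamma$ if the following conditions hold.

(S1) Every ball of positive radius which contains no node is straight.

(S2) Each $\Gamma\cap A_v$ is a finite disjoint union of strands $\gamma_i(\lambda)$, $r_v\ll\lambda\ll r_u$, given by definable $C^1$ maps with $|\gamma_i(\lambda)-p_v|=\lambda$. The vectors $\gamma_i'$ and $(\gamma_i-p_v)/\lambda$ have the same constant standard part, the \emph{direction} of $\gamma_i$. Moreover, $|\gamma_i-\gamma_j|\approx a_{ij}\lambda^{q_{ij}}$ with $a_{ij}\in F$ and $q_{ij}\in\R$.
\end{definition}

Condition (S2) does not depend on the center. Inserting a ball between a node and its parent gives another skeleton.

\begin{lemma}\label{exists}
Every curve has a skeleton.
\end{lemma}

\begin{proof}
Cut $\Gamma$ into points and $C^1$ arcs, each a Lipschitz graph over a coordinate axis. On each arc apply Lemma \ref{prep} to its slopes and to its distances to the other arcs. Let $P\subset\Gamma$ be the finite set of all cutting points and exceptional points. A ball $B\ne S^3$ disjoint from $P$ lies in a strictly larger such ball $B^+$. An arc meeting $B$ crosses $B^+$, with a tangent of constant standard part, at a distance of constant order from each other arc. Two arcs meeting $B$ therefore have the same direction, and $B$ is straight. Take as nodes the root, the points of $P$, and the smallest balls containing two of these points. Then (S1) holds.

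Fix a node $v$ other than the root. Outside finitely many values of $\lambda=|x-p_v|$, the curve consists of definable $C^1$ sections $\gamma_i(\lambda)$. Put $w_i=(\gamma_i-p_v)/\lambda$. Apply Lemma \ref{prep} to $|\gamma_i-\gamma_j|$ and to the coordinates of $w_i'$. For each exceptional value $\theta$ with $r_v\ll|\theta|\ll r_u$, insert the ball of radius $|\theta|$ about $p_v$. Between consecutive nodes, all these functions now have the order of a monomial in $\lambda$.

If a coordinate $y$ of $w_i$ is strictly monotone, apply Lemma \ref{prep} to the inverse function $\lambda(y)$. Outside finitely many monads, it takes only finitely many orders. Insert the balls with these radii too. Between consecutive nodes $y$ then stays in one monad, so $\st w_i$ is constant. The mean value theorem on $[\lambda,2\lambda]$ gives $\lambda|w_i'|\ll1$. Since $\gamma_i'=w_i+\lambda w_i'$, condition (S2) follows.
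\end{proof}

For a node with $r_v>0$, let $\Gamma_v$ be the residue of $\Gamma$ in $B_v$, and let $Q_v$ be the finite set of residues of the children of $v$. Let $B_v^\circ$ be the set of points of $B_v$ whose residue is not in $Q_v$.

\begin{lemma}\label{cables}
The set $\Gamma_v\setminus Q_v$ is a $C^1$ manifold of dimension one. Rescale so that $r_v=1$. In a thin real definable $C^1$ tubular neighborhood of any compact subarc, $\Gamma$ is a braid infinitely close to the core.
\end{lemma}

\begin{proof}
Let $x\in\Gamma\cap B_v^\circ$. By (S1), all balls of positive infinitesimal radius about $x$ are straight, necessarily with the same direction. So in the monad of $x$ the curve is a finite union of graphs of definable functions. Let $\delta>0$ be real. By saturation, on some interval of real length these functions are $\delta$-Lipschitz, have mutual distances of constant order, and still describe $\Gamma$ near $x$. Their mutual distances are infinitesimal, so their residue is a single graph. As $\delta$ is arbitrary, this graph is strictly differentiable at $\st x$, with tangent equal to the direction of the strands. Both statements follow, the second by compactness of the subarc.
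\end{proof}

Straightness is not a Lipschitz invariant, so we need a second notion.

\begin{definition}\label{flat}
A ball $p+r\OO^3$ with $r>0$ is \emph{flat} if, for each $k\in\N$, the open Euclidean ball of radius $kr$ about $(p,0)\in F^3\times F$ has an internal bi-Lipschitz embedding $\Theta$ in $F^2\times F^2$, such that $\Gamma\times F$ meets the domain in $\Theta^{-1}(C\times F^2)$ for a finite set $C$.
\end{definition}

A ball of positive radius contained in a flat ball is flat. A straight ball is flat: apply Lemma \ref{steps}.2 in a large cylinder, with $\varphi$ constant on its middle third. A stable equivalence $H$ preserves flatness, in the sense that the ball of radius $r$ about $x$ is flat for $\Gamma$ if and only if the ball of radius $r$ about $\pr H(x,s)$ is flat for $\Gamma'$.

A skeleton is \emph{reduced} if no ball lying strictly between a leaf and its parent is flat.

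\begin{proposition}\label{reduced}
Every curve is equivalent to a curve with a reduced skeleton.
\end{proposition}

\begin{proof}
Let $v$ be a leaf with parent $u$, and let $B_v\subsetneq B\subsetneq B_u$ be a flat ball of radius $r$. It is enough to change $\Gamma$ by an equivalence so that $v$ can be deleted. Normalize so that $p_v=0$ and $r_u=1$. Take $\Theta$ as in Definition \ref{flat}, with $\Theta(0)=0$.

\emph{Step 1: two directions.} The residue of $\Gamma$ in $B$ is the cone over the directions in (S2). The residue of $\Theta$ shows that the product of this cone with $\R$ is a topological surface near $0$. So there are exactly two directions. Choose a real definable $C^1$ isotopy $\kappa_\tau$ of $S^2$ moving them to the two poles, and apply the map $x\mapsto|x|\,\kappa_{\tau(|x|)}(x/|x|)$. Here $\tau$ rises from $0$ to $1$ on $[r_v,2r_v]$ and returns to $0$ on $[\delta,2\delta]$, by rescaled real definable $C^1$ cutoffs, and $\delta$ is a small real number. If $r_v=0$, the first cutoff is omitted. This map preserves (S1) and (S2). So we may assume that the two directions are those of the $z$-axis.

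If $r_v=0$, then $\Gamma\times F$ is itself a surface near $0$, so there are just two strands. They form one graph over the $z$-axis, and we go to Step 4. Let $r_v>0$.

\emph{Step 2: constant distances.} The residue $\bar\Theta$ of $\Theta$ at scale $r_v$ is bi-Lipschitz, and maps $\Gamma_v\times\R$ onto a union of $m\ge1$ parallel planes. By Lemma \ref{cables}, $\Gamma_v$ therefore consists of $m$ properly embedded $C^1$ lines, on each of which the inner and outer metrics are equivalent. By (S2) and saturation, each end of a line has one of the two vertical directions. The equivalence of the metrics forbids its two ends to have the same direction. Hence, in the monad of $0$, the curve $\Gamma$ consists of disjoint arcs, each coming from below, crossing $B_v$, and leaving upwards.

Under $\Theta$ these arcs correspond to distinct planes of $C\times F^2$. Indeed, a segment in one plane pulls back and projects to a path in $\Gamma$. So the distance from a point $x$ of the $i$-th arc to the $j$-th arc has a constant order $d_{ij}\lesssim r_v$ for $|x|\ll r$. The exponents $q_{ij}$ in (S2) thus vanish for strands with the same direction. Therefore the order is $d_{ij}$ in the whole monad of $0$.

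\emph{Step 3: unknotting.} The group $\pi_1(\R^3\setminus\Gamma_v)$ is free of rank $m$, because $\bar\Theta$ is a homeomorphism of $\R^4$. The fundamental group of the complement of the planes is carried by a Euclidean ball of fixed radius about any point of the planes. Applying $\bar\Theta^{-1}$ and projecting, we get the same property for $\Gamma_v$. Take the center high up on $\Gamma_v$, where the complement is a product of a punctured plane and a half-line.

Let $M$ be the compact exterior of the tangle cut from $\Gamma_v$ by a large vertical cylinder, and let $\Sigma$ be its top, a disk with $m$ holes. We have shown that $\pi_1\Sigma\to\pi_1M$ is onto. Both groups are free of rank $m$, so it is an isomorphism. By Theorem \ref{product}, $M$ is a product over $\Sigma$. The annuli around the arcs adjoin $\partial\Sigma$, so they can be made vertical in this product. Thus the tangle is isotopic to a braid. A compactly supported real definable diffeomorphism makes $\Gamma_v$ transverse to the horizontal planes. We apply it at scale $r_v$.

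\emph{Step 4: straightening.} By Lemma \ref{cables}, (S2) and saturation, $\Gamma$ is now a braid $y=c_i(z)$, $|z|\le\delta$, in a cylinder of small real size, and $|c_i-c_j|\approx d_{ij}\ll1$. The real function $\bar c=\st c_1$ is $C^1$: use Lemma \ref{cables} away from $0$, and (S2) at $0$. Consider the sum of $z$ and of the variations on $[-\delta,z]$ of the coordinates of all $(c_i-c_j)/d_{ij}$. Normalize it affinely to a homeomorphism of $[-\delta,\delta]$, and let $\varphi$ be its inverse. Then $\varphi$ is Lipschitz, and the slopes of $(c_i-c_j)\circ\varphi$ are $\lesssim d_{ij}$.

By Lemma \ref{steps}.2 we may replace $c$ by $c\circ\varphi$. By Lemma \ref{steps}.1 we may then translate each level, keeping the ends fixed, so that the first strand becomes $\bar c$ plus an affine function with infinitesimal coefficients. Now every ball of positive infinitesimal radius meeting the cylinder is straight. The other children of $u$ are untouched, so $v$ can be deleted.
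\end{proof}

For a given skeleton, put $\rho(x)=\min_v(\dist(x,p_v)+r_v)$, where $v$ runs over the leaves. If the root is the only node, put $\rho=1$.

\begin{lemma}\label{trees}
Let $H$ be a stable equivalence between curves with reduced skeletons. After inserting nodes, there is an isomorphism $v\mapsto v'$ of the skeletons such that $r_{v'}=r_v$ and, for all $x\in S^3$, $s\in\OO$ and all nodes other than the root,
\begin{equation}\label{control}
\dist(\pr H(x,s),p_{v'})+r_v\approx\dist(x,p_v)+r_v.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Gamma$ and $0<r\ll1$. The ball of radius $r$ about $x$ is flat if $r\ll\rho(x)$, by (S1). It is not flat if $r\gg\rho(x)$, since the skeleton is reduced. Hence $\rho'(\pr H(x,s))\approx\rho(x)$.

The leaves are exactly the balls $B$ meeting $\Gamma$ such that $\rho$ has the order of the radius of $B$ everywhere on $B\cap\Gamma$. So, for a leaf $v$, each point $\pr H(p_v,s)$ lies in a leaf of radius $r_v$. This leaf $v'$ does not depend on $s$, because distinct leaves have disjoint internal open neighborhoods. The same argument for $H^{-1}$ shows that $v\mapsto v'$ is a bijection of leaves. Since $H$ and $H^{-1}$ are Lipschitz, \eqref{control} holds for leaves. It then holds for all larger balls about them. Insert in each skeleton the balls corresponding to the nodes of the other.
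\end{proof}

\section{Cancellation Theorem}\label{cancellation}

Fix a skeleton of $\Gamma$. We may assume that $(p_v-p_u)/r_u$ is real whenever $u$ is the parent of $v$, with $p_u=0$ for the root. This is achieved, from the root down, by relatively infinitesimal translations cut off at scale $r_u$.

\begin{definition}
Choose real numbers $\alpha,\eps,\eta>0$, in this order, each sufficiently small. The \emph{frame} of $\Gamma$ is the following decomposition of $S^3$ into closed \emph{pieces}.

1. Each node $v$ with parent $u$ has a \emph{shell} $r_v/\eps\le|x-p_v|\le\eps r_u$. The parts of the shell within angle $\alpha$ of the directions in (S2) are the \emph{wide tubes}, with level $|x-p_v|$. The closure of the rest is the \emph{collar}. In polar coordinates it is the product of a surface $\Pi_v\subset S^2$ and an interval.

2. For $r_v>0$, consider the region between the shell of $v$ and the shells of its children. For the root, it is the part of $S^3$ outside the latter. Take real definable tubular neighborhoods, of radius $\eta$ at scale $r_v$, of the arcs and circles of $\Gamma_v$ in this region. Near the shells we fiber them by concentric spheres. These are the \emph{narrow tubes}. The closure of the rest of the region is the \emph{block} $E_v$.

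The \emph{faces} of a block are its intersections with the other pieces. The \emph{exterior} is the union of the blocks and the collars. A narrow tube around a circle is \emph{closed}, and we regard it as a tube with its two end disks identified.
\end{definition}

Up to similarity, each block is a compact connected real $3$-manifold, and each face is a connected surface. In each tube $\Gamma$ is a braid, by Lemma \ref{cables}, or by (S2) and saturation.

\begin{definition}\label{iso}
Let $\Gamma$ and $\Gamma'$ have isomorphic skeletons with equal radii, and frames with the same parameters. An \emph{isomorphism of frames} consists of the following internal data.

1. An orientation preserving homeomorphism $G$ of the exteriors, taking blocks and collars to the corresponding ones. It is a diffeomorphism on each face and has the form $f_v\times\id$ on each collar. In suitable real definable coordinates on the tubes, it is the identity on their lateral boundaries.

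2. For each tube, a bijection of strands under which $c(\lambda)\approx c'(\lambda)$, and a matching $(\sigma_\lambda)$.

At each end disk of a wide tube, the class must be obtained by gluing $G$ to the classes of the adjacent narrow tubes. At the two ends of a closed tube the classes must coincide.
\end{definition}

No Lipschitz condition is imposed on $G$, and the classes need not be tame. This allows for the infinite twisting produced by spirals.

\begin{proposition}\label{realize}
Curves with isomorphic frames are equivalent.
\end{proposition}

\begin{proof}
Identify each punctured end disk of a narrow tube with a real punctured disk, by a definable homeomorphism fixed on the boundary. This makes the end disks of the wide tubes real as well. Transport along a braid is tame, so it becomes a real mapping class. By (S2), the levels at which a given $J$ is a cluster form a convex set. Hence the cluster circles of a braid, transported to an end disk, give finitely many real isotopy classes.

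Keep the bijections of strands fixed. Definition \ref{iso} is now a finite list of conditions with real parameters, imposed on homeomorphisms of the blocks, on the maps $f_v$, and on finitely many mapping classes. It has an internal solution, so by \L o\'s's theorem it has a real one. Thus we may assume that $G$ is real on the blocks and on the surfaces $\Pi_v$, and that all classes are tame.

By Remark \ref{taming}, we may assume that $G$ is definable and bi-Lipschitz on each block and each collar. Extend it over the end disks of the narrow tubes by Lemma \ref{clusters}.1, and then over all tubes by Proposition \ref{extension}. We get a definable homeomorphism $(S^3,\Gamma)\to(S^3,\Gamma')$ which is bi-Lipschitz on finitely many closed definable pieces. Cutting geodesics along the pieces shows that it is bi-Lipschitz.
\end{proof}

Blocks may be reducible, so we need a variant of Theorem \ref{wald}.

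\begin{lemma}\label{blocks}
Let $E,E'\subset S^3$ be compact connected PL $3$-manifolds. Suppose that maps $f:E\to E'$ and $g:E'\to E$ restrict to orientation preserving homeomorphisms of the boundaries. Then $f|_{\partial E}$ extends to an orientation preserving homeomorphism $E\to E'$.
\end{lemma}

\begin{proof}
We may assume that $\partial E\ne\emptyset$. Write $E$ and $E'$ as connected sums of irreducible manifolds $E_i$ and $E'_j$. By Alexander's theorem we may take all summands with nonempty boundary, so they are aspherical. The kernel of $H_2(\partial E)\to H_2(\pi_1E)=\bigoplus H_2(E_i)$ is spanned by the classes $[\partial E_i]$. By naturality, each $f(\partial E_i)$ is a union of sets $\partial E'_j$, and likewise for $g$. So the numbers of summands agree. After renumbering, $f(\partial E_i)=\partial E'_i$ and $g(\partial E'_i)=\partial E_{\tau(i)}$ for a permutation $\tau$.

Map $E'$ to $E'_i$ by sending the other summands into the balls removed from $E'_i$. Compose this with $f$ on the punctured $E_i$, and extend over the punctures using $\pi_2E'_i=0$. We get a map $f_i:E_i\to E'_i$ equal to $f$ on the boundary, and similarly $g_i:E'_i\to E_{\tau(i)}$. These maps have degree one, so they are onto on $\pi_1$. The groups are finitely generated and residually finite \cite{He2}, hence Hopfian. Composing along a cycle of $\tau$ shows that each $f_i$ is an isomorphism on $\pi_1$. Apply Theorem \ref{wald} to each $f_i$, and take the connected sum of the resulting homeomorphisms.
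\end{proof}

\begin{theorem}[Cancellation Theorem]\label{cancel}
Stably equivalent curves are equivalent.
\end{theorem}

\begin{proof}
Let $H$ and $h$ be as in Definition \ref{stable}. We may assume that the curves are nonempty and, by Proposition \ref{reduced}, that the skeletons correspond as in Lemma \ref{trees}. We construct an isomorphism of frames.

\emph{Step 1: tubes and strands.} By \eqref{control}, $H$ takes $(\Gamma\cap A_v)\times\OO$ and $(\Gamma\cap B_v^\circ)\times\OO$ onto the corresponding sets for $\Gamma'$. So it matches their path components. In $A_v$ these correspond to the strands of the wide tubes. Two strands have the same direction exactly when their distance at level $\lambda$ is $\ll\lambda$, so the wide tubes are matched as well.

At scale $r_v$, the residue of $H$ gives a homeomorphism
$$(\Gamma_v\setminus Q_v)\times\R\to(\Gamma'_{v'}\setminus Q_{v'})\times\R.$$
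By \eqref{control}, it projects to a proper homotopy equivalence of the first factors. This matches the narrow tubes and their ends, and the components of $\Gamma\cap B_v^\circ$ match their strands. For a closed tube we lift to the infinite cyclic cover before matching strands, here and in Step 4.

For small $\eps$, the map $h$ takes a strand into the continuation of the corresponding strand, and preserves the order of the level. Since $h$ and the strands are Lipschitz, $|c'_i(\lambda)-c'_j(\lambda)|\lesssim|c_i(\lambda)-c_j(\lambda)|$. By symmetry, $c(\lambda)\approx c'(\lambda)$.

\emph{Step 2: pieces.} We have \eqref{control} and $\dist(h(x),\Gamma')\approx\dist(x,\Gamma)$, with real constants. Hence $h$ takes each piece into an \emph{enlargement} of the corresponding piece, obtained by relaxing its defining inequalities by real factors. The factors for $\alpha$ and $\eps$ do not depend on $\alpha,\eps,\eta$, and the factor for $\eta$ does not depend on $\eta$.

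Choose $\alpha$ so that the enlarged wide tubes of a shell are disjoint. Choose $\eps$ so that the enlarged shells are disjoint, and so that in them the curves are nearly radial and avoid the enlarged collars with a real angular margin. Choose $\eta$ so that the enlarged narrow tubes are disjoint and avoid the enlarged collars. Make these choices for $H^{-1}$ as well.

With these choices, enlarging only adds product neighborhoods of the boundary faces. After removing $\Gamma'$, any intersection of enlarged pieces deformation retracts onto the intersection of the pieces themselves. Triangulate $S^3\setminus\Gamma$ compatibly with the pieces. By induction on simplices, we deform $h:S^3\setminus\Gamma\to S^3\setminus\Gamma'$ to a map $h_1$ taking each piece into the corresponding piece. During the deformation the image of each piece stays in the corresponding enlargement.

\emph{Step 3: the exterior.} Choose a point of the block $E'_{v'}$ outside the enlargements of all other pieces. Computing the degree at this point shows that $h_1:(E_v,\partial E_v)\to(E'_{v'},\partial E'_{v'})$ has degree $\deg h=1$. So each face is mapped with degree one to the corresponding face. Together with the same statement for $H^{-1}$, this shows that boundary circles of faces correspond bijectively, with degree one.

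The faces are planar surfaces, spheres and tori. A degree one map between homeomorphic faces is a homotopy equivalence. If it is a diffeomorphism on the boundary, it is homotopic relative to the boundary to a diffeomorphism. We now deform $h_1$ in three stages, extending each deformation so that pieces are preserved.

First, make it a product $f_v\times\id$ on each collar, where $f_v$ is a diffeomorphism equal to the identity on the boundary circles in tube coordinates. Second, make it the identity on the lateral boundary of each narrow tube. For a closed tube this needs a suitable choice of coordinates. Such coordinates exist because $h$ extends over the solid torus and so preserves its meridian. They can be taken real because $h$ is infinitely close to a real map on the torus. Third, make $h_1$ a diffeomorphism on the remaining faces, which lie in the end disks of the wide tubes.

Now $h_1$ is a homeomorphism on each $\partial E_v$. The same construction for $H^{-1}$ gives maps in the opposite direction. By Lemma \ref{blocks}, there is a homeomorphism $G$ as in Definition \ref{iso}.1 which agrees with $h_1$ on all faces and collars.

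\emph{Step 4: the matchings.} A tube with its strands removed is a fiber bundle over its levels. By homotopy lifting, we make $h_1$ level preserving in each tube, relative to its boundary. For a closed tube, the difference of the two circle-valued levels vanishes on the boundary and, up to homotopy, extends over the solid torus. It is therefore null-homotopic relative to the boundary, and the same argument applies. We get a continuous family of maps $D\setminus c(\lambda)\to D\setminus c'(\lambda)$, equal to the identity on $\partial D$.

We claim that these maps preserve cluster circles, up to free homotopy and orientation. Let $J$ be a cluster at level $\lambda$, and let $B$ be the smallest ball containing its cluster circle. The residue of $\Gamma$ in $B$ is one line, coming from the strands in $J$, and the circle is a meridian of that line. The map $h$ takes $B$ into a straight ball $B'$ of the same radius, which meets exactly the corresponding strands. The residue of $H$ is a homeomorphism of pairs $(\R^3,\text{line})\times\R$. So the image of the circle is homotopic in $B'\setminus\Gamma'$ to a meridian. This meridian is a cluster circle for $J$ at a level $\approx\lambda$ of the enlarged tube, and it can be transported to level $\lambda$. As $h_1$ is homotopic to $h$ in the enlarged tube with $\Gamma'$ removed, the claim follows.

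Apply the claim to singletons. The induced homomorphism of free groups fixes the boundary loop and sends each standard generator to a conjugate of the corresponding generator or its inverse. Abelianization excludes the inverses. By Artin's theorem \cite[Theorem 1.9]{Bi}, a homomorphism with these properties is induced by a unique class $\sigma_\lambda$. These classes are related by transport, and they are admissible by the claim. They satisfy the gluing conditions of Definition \ref{iso}, because they all come from $h_1$ and punctured disks are aspherical.

The frames are isomorphic, and Proposition \ref{realize} completes the proof.
\end{proof}

\section{Surface Germs}\label{germs}

The next two lemmas are statements over $\R$. They take us from germs to curves and back.

\begin{lemma}\label{flow}
For a surface germ $X\subset\R^n$ there is a Lipschitz vector field $\xi$ near the origin, with $\langle\xi(x),x\rangle=|x|^2$, whose flow preserves $X$.
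\end{lemma}

\begin{proof}
Partition $X\setminus\{0\}$ into definable $C^1$ strata. Let $K(x)$ be the set of vectors $\xi$ tangent to the stratum at $x$ with $\langle\xi,x\rangle=|x|^2$ and $|\xi|\le2|x|$. It is compact and convex, of dimension at most one. Let $\Lambda(x_1,\dots,x_4)\in[0,\infty]$ be the least Lipschitz constant of a selection of $K$ on four points. We claim that this definable function is bounded near the origin.

Otherwise there are definable arcs $x_i(\tau)\to0$ along which $\Lambda\to\infty$ as $\tau\to0$. Put $\partial=\tau\,d/d\tau$. By polynomial boundedness, $|\partial f|=O(|f|)$ for every definable germ $f$, and $m_i=\partial|x_i|/|x_i|$ has a positive limit. The vector $\xi_i=\partial x_i/m_i=x_i+o(|x_i|)$ lies in $K(x_i)$ for small $\tau$. If $|x_j|\le|x_i|$, then
$$(m_i-m_j)|x_i|=\partial\big(|x_i|-|x_j|\big)-m_j\big(|x_i|-|x_j|\big)=O(|x_i-x_j|).$$
Since also $|\partial x_i-\partial x_j|=O(|x_i-x_j|)$, we get $|\xi_i-\xi_j|=O(|x_i-x_j|)$, a contradiction.

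Theorem \ref{selection} gives a Lipschitz selection near the origin. Extend it to a Lipschitz field vanishing at $0$, and replace its radial component by $x$. The result is still Lipschitz, since the field is $O(|x|)$. It is tangent to the strata of the closed set $X$, so its flow preserves $X$ by the Bony--Brezis invariance theorem.
\end{proof}

\begin{lemma}\label{family}
Let $g_t:S^{n-1}\to\R^n$, $t>0$, be a bounded definable family of $L$-Lipschitz maps. Then $tx\mapsto t\,g_t(x)$ is Lipschitz near the origin.
\end{lemma}

\begin{proof}
Put $\Lambda(t,x)=\limsup_{t'\to t}t\,|g_{t'}(x)-g_t(x)|/|t'-t|$. Along a definable arc $x(t)$,
$$\Lambda(t,x(t))\le t\,\Big|\frac{d}{dt}g_t(x(t))\Big|+Lt\,|x'(t)|\to0,$$
because $tf'(t)\to0$ for every bounded definable germ $f$. By definable choice, $\Lambda\le1$ for all $x$ and all small $t$. So $g_t(x)$ is Lipschitz in $(\log t,x)$, and the lemma follows.
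\end{proof}

\begin{theorem}[Hauptvermutung for metric knots]\label{main}
For surface germs $X$ and $Y$ in $\R^4$ the following conditions are equivalent:\newline
$1)$ A germ of an orientation preserving bi-Lipschitz homeomorphism of $(\R^4,0)$ takes $X$ to $Y$;\newline
$2)$ There are a constant $L$, a sequence $t_k\to0$, and orientation preserving $L$-bi-Lipschitz homeomorphisms $(S^3,X_{t_k})\to(S^3,Y_{t_k})$;\newline
$3)$ There is a homeomorphism as in $1)$ which is definable and preserves the distance to the origin.
\end{theorem}

\begin{proof}
Clearly 3) implies 1) and 2). We first show that each of 1) and 2) makes the curves $X_t$ and $Y_t$ stably equivalent for some positive infinitesimal $t\in F$.

Under 2), let $t$ and $h$ be given by the sequences of radii and of homeomorphisms, and take $H=h\times\id$. Under 1), let $\Phi$ be the homeomorphism and let $t$ be any positive infinitesimal. Let $\phi_s$ be the flow of Lemma \ref{flow} for $X$, so that $|\phi_s(x)|=e^s|x|$. The map $\Psi_X(x,s)=t^{-1}\phi_s(tx)$ is a bijection of $S^3\times\OO$ onto $\{y\in F^4:|y|\approx1\}$, under which $X_t\times\OO$ corresponds to $t^{-1}X$. By Gronwall's inequality, it is bi-Lipschitz on each $S^3\times[-k,k]$. Hence
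$$H(x,s)=\Psi_Y^{-1}\big(t^{-1}\Phi(t\,\Psi_X(x,s))\big)$$
is a stable equivalence. The degree is one because $\Phi$ preserves orientation.

By Theorem \ref{cancel}, $X_t$ and $Y_t$ are equivalent, by a map with some real bi-Lipschitz constant $L'$. This map belongs to one definable family. Consider the set of real $\tau>0$ for which the family contains an orientation preserving $L'$-bi-Lipschitz homeomorphism $(S^3,X_\tau)\to(S^3,Y_\tau)$. It is definable and accumulates at $0$, so it contains an interval $(0,\tau_0)$. Choose such homeomorphisms $g_\tau$ definably. By Lemma \ref{family}, applied to $g_\tau$ and $g_\tau^{-1}$, the map $\tau x\mapsto\tau g_\tau(x)$ satisfies 3).
\end{proof}

\begin{remark}\label{criterion}
The proof shows that $X$ and $Y$ are ambient bi-Lipschitz equivalent if and only if the curves $X_t$ and $Y_t$, after the reduction of Proposition \ref{reduced} and insertion of nodes, have isomorphic frames. We do not claim that this criterion is algorithmically decidable, or that the definable map approximates the given one.
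\end{remark}

\begin{theorem}\label{outer}
If surface germs $X$ and $Y$ in $\R^n$ are bi-Lipschitz homeomorphic for the outer metric, then there is a definable outer bi-Lipschitz homeomorphism between them preserving the distance to the origin.
\end{theorem}

\begin{proof}
We may assume that $n\ge5$. As above, Lemma \ref{flow} gives curves $\Gamma=X_t$ and $\Gamma'=Y_t$ in $S^{n-1}(F)$ and a bijection $H:\Gamma\times\OO\to\Gamma'\times\OO$, with $H$ and $H^{-1}$ internal and Lipschitz on bounded sets.

Lemmas \ref{steps}, \ref{exists} and \ref{cables} do not depend on the ambient dimension. In Definition \ref{flat} we now require $\Theta$ to be defined only on the part of $\Gamma\times F$ in the ball, with image open in $C\times F^2$, where $C\subset F^{n-2}$. By completeness, if $x$ is in the concentric ball of half the radius, the image contains a disk of radius $\approx r$ about $\Theta(x)$ in its plane. This is all that Steps 1 and 2 of Proposition \ref{reduced} use. The conclusion of Step 3 holds by general position, since $n-1\ge4$, and Step 4 does not involve $\Theta$. So we may assume that the skeletons are reduced. The proof of Lemma \ref{trees} gives \eqref{control} for $x\in\Gamma$.

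Step 1 of Theorem \ref{cancel} uses $H$ only on $\Gamma\times\OO$. It matches tubes, their ends and their strands, compatibly with adjacency and with the monodromy of closed tubes, and it gives $c(\lambda)\approx c'(\lambda)$. Let $f:\Gamma\to\Gamma'$ take each strand to the corresponding strand, preserving levels, and let it match the nodes of radius zero. This is a definable bijection, and \eqref{control} holds with $f(x)$ in place of $\pr H(x,s)$.

Let $x,y\in\Gamma$. If $|x-y|\ll\rho(x)$, the two points lie in the same tube or in adjacent tubes. We can pass from $y$ to $x$ by a move along a strand and a move within one level, both of length $\lesssim|x-y|$. Hence $|f(x)-f(y)|\lesssim|x-y|$. If $\rho(x)\lesssim|x-y|\ll1$, let $v$ be a leaf realizing $\rho(x)$. Then
$$|f(x)-f(y)|\le|f(x)-p_{v'}|+|f(y)-p_{v'}|\lesssim|x-p_v|+|y-p_v|+r_v\lesssim|x-y|.$$
The case $|x-y|\approx1$ is trivial. By saturation and symmetry, $f$ is bi-Lipschitz.

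As in Theorem \ref{main}, we obtain a definable family of uniformly bi-Lipschitz homeomorphisms $X_\tau\to Y_\tau$ for small real $\tau$. Extend them and their inverses to the sphere by McShane's formula, and apply Lemma \ref{family}.
\end{proof}

\end{document}
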